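\documentclass[11pt]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tmax}{t_{\mathrm{max}}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Sol}{\mathrm{Sol}}
\renewcommand{\phi}{\varphi}
\let\epsilon=\varepsilon

\begin{document}

\title[A Short Proof for Homogeneous RG-2 Flow]{A Short Proof of the Asymptotics of RG-2 Flow on Three-Dimensional Homogeneous Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{RG flow; homogeneous geometries; invariant regions.}
\subjclass[2020]{Primary 53E20; Secondary 53C30}

\begin{abstract}
We give a short proof of the classification, due to Gimre, Guenther, and Isenberg, of the second order Renormalization Group flow on the $\SU$, $\Nil$, $\Sol$, and $\SL$ geometries with two equal metric coefficients. Three of these families obey one system of equations, for which every finite time singularity is a collapse of all directions. This reduces the $\SU$ case to one inequality and the $\Nil$ case to one scalar equation. In the $\SL$ case, two bounds on a single sectional curvature are preserved by the flow, and exactly one trajectory satisfies neither. The argument also sharpens the $\SL$ theorem: solutions on the separating curve are immortal, all solutions below it become extinct in finite time, and above it the decreasing coefficient has a positive limit.
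\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Truncating the Renormalization Group flow of the nonlinear sigma model \cite{Fried} after two terms gives the RG-2 flow
\begin{equation}\label{RG2}
\partial_t g_{ij}=-2R_{ij}-\frac{\alpha}{2}R_{iklm}R_j{}^{klm},
\end{equation}
where $\alpha>0$ is the coupling constant. For homogeneous 3-geometries, on which the Ricci flow is well understood \cite{IJ}, one can ask how the quadratic term changes the fate of a solution. Gimre, Guenther, and Isenberg \cite{GGI} answer this question for left-invariant metrics on $\SU$, $\Nil$, $\Sol$, and $\SL$ for which two of the coefficients $(A,B,C)$ in a Milnor frame agree. They call such metrics \emph{locally rotationally symmetric} (LRS). Their main result has four parts, one for each group (Theorems 1, 2, 3, and 10 of \cite{GGI}; we refer throughout to the arXiv version). We prove all four here, using only the curvature formulas and elementary ODE theory.

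Let $[0,\tmax)$ be the maximal forward interval of existence of a solution. We call the solution \emph{immortal} if $\tmax=\infty$. We say that it \emph{becomes extinct} if $\tmax<\infty$ and $A,B,C\to0$ as $t\to\tmax$.

On $\SU$, every LRS solution becomes extinct (Theorem \ref{thmSU}). On $\Nil$, with no symmetry assumed, a solution becomes extinct if $3\alpha A_0>2B_0C_0$, and it is immortal with $A\to0$ and $B,C\to\infty$ if $3\alpha A_0<2B_0C_0$ (Theorem \ref{thmNil}). At equality all three coefficients decay exponentially.\footnote{Theorem 2 of \cite{GGI} and its corollary list the equality case among the finite time singularities. This is a slip in the statements: the calculation preceding them in \cite{GGI} shows, as ours does, that these solutions are immortal.} On $\Sol$ with $A=C$, the threshold between extinction and immortality is $B_0=2\alpha$ (Theorem \ref{thmSol}).

The hardest part concerns $\SL$ with $A=B$. Here the threshold is a trajectory $A=\phi(C)$ which is not given by a formula. It is shown in \cite{GGI} that solutions above this curve are immortal, with $A\to\infty$ and $C\to\overline C\ge0$, and that every other solution either becomes extinct or converges to $(C,A)=(0,2\alpha)$. The life span of the last kind of solution is left undetermined there. Our Theorem \ref{thmSL} contains this result. It shows in addition that $\overline C>0$, that the solutions converging to $(0,2\alpha)$ are exactly those on the curve, and that they are immortal.

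The simplification comes from leaving the equations in terms of sectional curvatures. In this form the $\SU$, $\Nil$, and $\SL$ flows are a single system, and a few lines show that $\tmax<\infty$ forces extinction (Lemma \ref{extinct}). This takes the place of the case-by-case study of trajectories near the coordinate axes. For $\SL$, let $-K$ be the sectional curvature of the plane spanned by the two equal directions. The conditions $\alpha K<1$ and $\alpha K>2$ are preserved, and each of them decides the asymptotics. Connectedness gives a trajectory which satisfies neither, and one monotonicity identity shows that it is unique. We therefore need no analysis of the curve $dA/dt=0$, or of the domains and blow-up of the approximating trajectories from which $\phi$ is built in \cite{GGI}. The convergence of those trajectories comes out as a consequence.

Section \ref{Prev} describes the earlier work and what we take from it. Section \ref{ConstCurv} treats the constant curvature and product geometries, by means of a scalar equation which we use again later. We derive the flow equations in Section \ref{Eqns} and prove the four theorems in Section \ref{Analysis}.

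\section{Previous Results for Homogeneous RG-2 Flow}\label{Prev}

The only earlier proof of the full classification known to us is the phase plane analysis of \cite{GGI}, whose conclusions are reviewed in \cite{GGI2}. The $\Sol$ case is already short there. We include it for completeness, and use the same first integral.

Das, Prabhu, and Kar \cite{Das} study the same equations, partly analytically and partly numerically. The reduction of the $\Nil$ flow to a scalar equation for $BC/A$, which we use, is theirs. Glickenstein and Wu \cite{GW} write RG-2 flow as a flow of structure constants, and the last equation in \eqref{system} below is a special case of their system. They, and independently Wears \cite{Wears}, study steady solitons on these groups. The threshold solution on $\Nil$ is such a soliton.

Our construction of the separating curve for $\SL$ uses two classical ODE ideas: shooting, which is the simplest case of the method of Wa\.zewski \cite{Waz}, and the uniqueness of a solution in a narrowing ``antifunnel'' \cite{HW}. We give both arguments in full. Our contribution is Lemma \ref{extinct}, together with the choice of regions and of a coordinate for which these ideas apply (Lemmas \ref{regions} and \ref{compare}).

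\section{RG-2 Flow for Constant Curvature and Product Geometries}\label{ConstCurv}

If $g(t)$ solves \eqref{RG2}, then $\alpha^{-1}g(\alpha t)$ solves the same equation with coupling constant $1$. \emph{We therefore set $\alpha=1$ in all calculations}, and restore $\alpha$ in the statements of the theorems. A prime denotes $d/dt$, and a subscript $0$ denotes an initial value.

Consider positive solutions of
\begin{equation}\label{scalar}
u'=c\left(1-\frac mu\right),\qquad c,m>0.
\end{equation}
The right hand side increases with $u$ and vanishes at $u=m$, so there are three cases.
\begin{itemize}
\item If $u_0<m$, then $u'\le u'(0)<0$, and $u$ reaches zero in finite time.
\item If $u_0=m$, then $u$ is constant.
\item If $u_0>m$, then $0<u'(0)\le u'<c$. Thus $u$ exists for all $t\ge0$, tends to infinity, and satisfies $u\le u_0+ct$.
\end{itemize}

Let $\gamma$ be an $n$-dimensional metric of constant curvature $\kappa\in\{0,\pm1\}$. For $g=u\gamma$, equation \eqref{RG2} reads $u'=-(n-1)(2\kappa+\kappa^2/u)$. So flat metrics are fixed and spheres shrink to a point in finite time. For $\kappa=-1$ we have \eqref{scalar} with $m=\frac12$. Hence a hyperbolic metric expands forever, is fixed, or shrinks to a point in finite time, according as its curvature is greater than, equal to, or less than $-2/\alpha$. In a product with $\R$, the line does not evolve and the other factor behaves as just described.

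\section{The RG-2 Flow Equations in Terms of Sectional Curvatures}\label{Eqns}

A left-invariant metric on a unimodular three-dimensional Lie group is diagonal, with coefficients $(g_1,g_2,g_3)=(A,B,C)$, in a frame satisfying
\[
[X_2,X_3]=\lambda X_1,\qquad [X_3,X_1]=\mu X_2,\qquad [X_1,X_2]=\nu X_3.
\]
The curvature operator is diagonal in the basis $X_i\wedge X_j$. The sectional curvatures $K_{ij}$ of these planes are
\begin{equation}\label{sec}
K_{23}=\frac{(\mu B-\nu C)^2}{4ABC}+\lambda\,\frac{2\mu B+2\nu C-3\lambda A}{4BC}
\end{equation}
and its cyclic permutations; see \cite{Milnor} and \cite[Chapter 4, Section 7]{CLN}. In the associated orthonormal frame, the tensors $R_{ij}$ and $R_{iklm}R_j{}^{klm}$ are then diagonal, with entries $\sum_{j\ne i}K_{ij}$ and $2\sum_{j\ne i}K_{ij}^2$. Thus \eqref{RG2} becomes
\begin{equation}\label{general}
(\ln g_i)'=-\sum_{j\ne i}f(K_{ij}),\qquad\text{where}\quad f(s):=2s+s^2\ge-1.
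\end{equation}

For three of the four families we define $a$, $b$, and $k$ by the following table.
\[
\begin{array}{c|c|c|c|c|c}
 &(\lambda,\mu,\nu)&\text{condition}&a&b&k\\ \hline
\SU&(-2,-2,-2)&B=C&A&B&1\\
\Nil&(-2,0,0)&\text{none}&A&\sqrt{BC}&0\\
\SL&(-2,-2,2)&A=B&C&A&-1
\end{array}
\]
In each row, \eqref{sec} shows that the two coordinate planes containing the direction with coefficient $a$ have curvature $x$, and that the third has curvature $y$, where
\[
x=\frac a{b^2},\qquad y=\frac{4k}{b}-3x.
\]
By \eqref{general}, the two coefficients other than $a$ have the same logarithmic derivative. So the conditions in the table are preserved, and $B/C$ is constant on $\Nil$. In all three cases the flow is
\begin{equation}\label{system}
(\ln a)'=-2f(x),\qquad (\ln b)'=-f(x)-f(y),\qquad\text{and hence}\qquad (\ln x)'=2f(y).
\end{equation}
Multiplying out, we recover the reduced systems of \cite{GGI}:
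\begin{equation}\label{expanded}
a'=-\frac{4a^2}{b^2}-\frac{2a^3}{b^4},\qquad
b'=-8k+\frac{4a}{b}-\frac{16k^2b^2-24kab+10a^2}{b^3}.
\end{equation}

For $\Sol$ we take $(\lambda,\mu,\nu)=(-2,0,2)$ and $A=C$. Then $K_{12}=K_{23}=-4/B$ and $K_{31}=4/B$. The condition $A=C$ is again preserved, and\footnote{The reduced $\Sol$ system printed in \cite{GGI} has half of these right hand sides. This only rescales time, and does not affect Theorem \ref{thmSol}.}
\begin{equation}\label{solsystem}
(\ln A)'=-\frac{32}{B^2},\qquad B'=16\left(1-\frac2B\right).
\end{equation}

\section{Analysis of RG-2 Flow for the Four Families}\label{Analysis}

Along every solution of \eqref{system} the coefficient $a$ strictly decreases, because $x>0$. We need one further general fact.

\begin{lemma}\label{extinct}
If a solution of \eqref{system} has $\tmax<\infty$, then $(a,b)\to(0,0)$ as $t\to\tmax$.
\end{lemma}

\begin{proof}
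Since $f(x)>0$ and $f(y)\ge-1$, both $a$ and $e^{-t}b$ decrease. So $(a,b)$ has a finite limit $(\bar a,\bar b)$. If $\bar b>0$, then $x$ and $(\ln a)'$ are bounded, so $\bar a>0$ and the solution extends past $\tmax$. Hence $\bar b=0$. If $\bar a>0$, then $x\to\infty$ and $y/x=4kb/a-3\to-3$, so that $f(y)/f(x)\to9$. It follows that
\[
\big(\ln (b/a^6)\big)'=11f(x)-f(y)>0
\]
near $\tmax$. This is impossible, since $b/a^6\to0$.
\end{proof}

\subsection{$\SU$ Geometries}

Let $k=1$. Using $f(s)\ge2s$ in \eqref{system}, we find
\[
(a+2b)'\le-4ax-4b(x+y)=-12-4\left(\frac ab-1\right)^2\le-12.
\]
As $a+2b$ is positive, $\tmax$ is finite, and Lemma \ref{extinct} gives the first theorem.

\begin{theorem}[RG-2 Flow for LRS $\SU$ Geometries]\label{thmSU}
Every solution on $\SU$ with $B=C$ becomes extinct, and $\tmax\le(A_0+2B_0)/12$.
\end{theorem}

\begin{remark}
In particular $B-A\to0$, which is the sense in which approach to isotropy is established in \cite{GGI}. The ratio $r=a/b$ need not tend to $1$, as was seen numerically in \cite{Das}. Indeed, $(\ln r)'=f(y)-f(x)=8(r-1)(r-2-b)/b^2$. Where $r>2+b$, the ratio $r$ increases, and $b$ decreases because $x=r/b>1$. So the inequality $r>2+b$ persists.
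\end{remark}

\subsection{$\Nil$ Geometries}

Let $k=0$, so that $y=-3x$. By \eqref{system}, the quantity $u=1/x=BC/A$ satisfies $u'=12-18/u$. This is \eqref{scalar} with $c=12$ and $m=\frac32$.

If $u_0<\frac32$, then $u$ cannot stay positive for all time. So $\tmax<\infty$, and Lemma \ref{extinct} applies. If $u_0\ge\frac32$, then $x\le\frac23$ and $(\ln a)'$ is bounded. So $a$ cannot tend to zero in finite time, and Lemma \ref{extinct} gives $\tmax=\infty$. We read off the limits from
\[
(\ln a)'=-4x-2x^2,\qquad(\ln b)'=4x-10x^2.
\]
For $u_0=\frac32$ these derivatives are the constants $-\frac{32}9$ and $-\frac{16}9$. For $u_0>\frac32$ we have $x\to0$ and $x\ge(u_0+12t)^{-1}$. Thus $\int_0^\infty x\,dt=\infty$, which forces $a\to0$ and $b\to\infty$. Since $B/C$ is constant, we obtain the following result, with or without the LRS condition $B=C$.

\begin{theorem}[RG-2 Flow for $\Nil$ Geometries]\label{thmNil}
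Consider any solution on $\Nil$.
\begin{enumerate}
\item If $\alpha>\frac{2B_0C_0}{3A_0}$, it becomes extinct.
\item If $\alpha=\frac{2B_0C_0}{3A_0}$, it is immortal, with $A=A_0e^{-32t/(9\alpha)}$ and $(B,C)=(B_0,C_0)\,e^{-16t/(9\alpha)}$.
\item If $\alpha<\frac{2B_0C_0}{3A_0}$, it is immortal, and $(A,B,C)\to(0,\infty,\infty)$.
\end{enumerate}
\end{theorem}

\subsection{$\Sol$ Geometries}

The equation for $B$ in \eqref{solsystem} is \eqref{scalar} with $m=2$. We obtain $\ln A$ from $B$ by integration, so the solution exists as long as $B$ is positive. If $B_0=2$, then $B\equiv2$ and $A=A_0e^{-8t}$. Otherwise $(\ln|1-2/B|)'=32/B^2=-(\ln A)'$, and therefore
\[
A=A_0\left(1-\frac2{B_0}\right)\frac{B}{B-2}.
\]
If $B_0>2$, then $B\to\infty$ as $t\to\infty$. If $B_0<2$, then $B\to0$ in finite time. In each case this formula gives the limit of $A$.

\begin{theorem}[RG-2 Flow for LRS $\Sol$ Geometries]\label{thmSol}
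Consider a solution on $\Sol$ with $A=C$.
\begin{enumerate}
\item If $B_0>2\alpha$, it is immortal, with $B\to\infty$ and $A\to A_0(1-\frac{2\alpha}{B_0})$.
\item If $B_0=2\alpha$, it is immortal, with $B\equiv2\alpha$ and $A\to0$.
\item If $B_0<2\alpha$, it becomes extinct.
\end{enumerate}
\end{theorem}

\subsection{$\SL$ Geometries}

Let $k=-1$ and put $K=-y$. We use two expressions for this quantity:
\begin{equation}\label{K}
K=\frac4b+\frac{3a}{b^2}=4\sqrt{\frac xa}+3x.
\end{equation}
In particular $Kb>4$ and $K>3x$. The last two equations of \eqref{system} read
\begin{equation}\label{slsystem}
(\ln b)'=K(2-K)-f(x),\qquad(\ln x)'=2K(K-2).
\end{equation}
We divide the quadrant $a,b>0$ into the three regions
\[
P=\{K<1\},\qquad Z=\{1\le K\le2\},\qquad S=\{K>2\}.
\]
On $Z$ we have $2b\ge Kb>4$ and $b\le Kb=4+3a/b$, so
\begin{equation}\label{strip}
2<b<4+2a\qquad\text{on }Z.
\end{equation}

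\begin{lemma}\label{regions}
\leavevmode
\begin{enumerate}
\item[(i)] On $P$ we have $b'>0$. A solution which meets $P$ stays in $P$ and is immortal, with $b\to\infty$ and $a\to\bar a>0$.
\item[(ii)] On $S$ we have $b'<0$. A solution which meets $S$ stays in $S$ and becomes extinct.
\item[(iii)] A solution which stays in $Z$ is immortal, with $(a,b)\to(0,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $P$ we have $x<K/3<\frac13$, so $f(x)=x(2+x)<\frac79K$. Also $K(2-K)>K$. By \eqref{slsystem},
\[
b'>\tfrac29Kb>\tfrac89.
\]
Since $a$ decreases, the first expression in \eqref{K} shows that $K$ decreases, so the solution stays in $P$. It is immortal by Lemma \ref{extinct}, and $b$ grows at least linearly. Hence $x=O(t^{-2})$, so $(\ln a)'$ is integrable and $\bar a>0$.

(ii) On $S$, $x$ increases by \eqref{slsystem}. Since $a$ decreases, the second expression in \eqref{K} shows that $K$ increases, so the solution stays in $S$. If it is in $S$ at time $t_1$, then from that time on
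\[
b'<-Kb\,(K-2)<-4\big(K(t_1)-2\big)<0.
\]
So $\tmax<\infty$, and Lemma \ref{extinct} applies.

(iii) By \eqref{strip} we have $2<b<4+2a_0$. The solution is therefore immortal by Lemma \ref{extinct}, and $a'\le-4a^2/(4+2a_0)^2$ gives $a\to0$. Now \eqref{expanded} gives $b'=8-16/b+o(1)$. So for each $\delta>0$ there is a time after which $b'$ exceeds a fixed positive constant whenever $b\ge2+\delta$. Since $b$ is bounded, we must have $b<2+\delta$ after that time. Hence $b\to2$.
\end{proof}

It remains to find out which solutions stay in $Z$. Because $a'<0$, each orbit is the graph $b=\psi(a)$ of a maximal solution of the smooth equation $db/da=b'/a'$. We call $\psi$ a \emph{trajectory}; moving along it with $a$ increasing means going backward in time. To compare two trajectories we replace $b$ by
\[
w=2x+\tfrac12x^2.
\]
For fixed $a$, the map $b\mapsto w$ is a homeomorphism of $(0,\infty)$. The point of this choice is that $w'=2f(x)K(K-2)$ and $a'=-2af(x)$ have the common factor $f(x)$, so that
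\begin{equation}\label{w}
\frac{dw}{da}=\frac{K(2-K)}{a}.
\end{equation}

\begin{lemma}\label{compare}
Let $\epsilon>0$. A trajectory which is in $Z$ at $a=\epsilon$ is defined and lies in $Z$ for all $a\ge\epsilon$. The values $w_1(a)$, $w_2(a)$ of $w$ along any two such trajectories satisfy
\[
|w_1(a)-w_2(a)|<\epsilon\qquad\text{for all }a\ge\epsilon.
\]
\end{lemma}

\begin{proof}
Solutions cannot leave $P$ or $S$ in forward time, so the trajectory lies in $Z$ at every $a\ge\epsilon$ in its domain. The bounds \eqref{strip} then show that this domain contains $[\epsilon,\infty)$.

For fixed $a$, the second expression in \eqref{K} shows that $K$ increases with $x$, and hence with $w$. Since $K(2-K)$ is decreasing for $K\ge1$, equation \eqref{w} gives $\frac{d}{da}(w_1-w_2)^2\le0$. It thus suffices to check the estimate at $a=\epsilon$. On $Z$ we have $x<\frac23$ and $b>2$, so $0<w<3x<a$. In particular $w_1(\epsilon)$ and $w_2(\epsilon)$ both lie in $(0,\epsilon)$.
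\end{proof}

We can now produce the separating curve. Consider initial data on the half-line $\{a=1,\ b>0\}$. The data whose solutions meet $P$ form an open set, by continuous dependence, and so do the data whose solutions meet $S$. These sets are disjoint by Lemma \ref{regions}. They are nonempty, since the half-line itself meets $P$ and $S$. As the half-line is connected, some solution stays in $Z$.

By Lemmas \ref{regions}(iii) and \ref{compare}, the trajectory of any solution which stays in $Z$ is defined, and lies in $Z$, for all $a>0$. Letting $\epsilon\to0$ in Lemma \ref{compare}, we see that there is only one such trajectory. We call it $\phi$.

Every solution off the graph of $\phi$ must therefore meet $P$ or $S$, and it cannot cross the graph. For fixed $a$, $K$ is a decreasing function of $b$. So $K<2$ above the graph, and solutions there meet $P$. Likewise $K>1$ below the graph, and solutions there meet $S$.

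Finally, we check that $\phi$ is the curve of \cite{GGI}. That curve is defined as the pointwise limit of trajectories $\phi_n$, where $\phi_n$ passes through a point with $a=\epsilon_n$ and $b'=0$, and $\epsilon_n\to0$. (After our rescaling, $\epsilon_n=1/(\alpha n)$.) Since $b'>0$ on $P$ and $b'<0$ on $S$, such points exist, and they all lie in $Z$. By Lemma \ref{compare}, the values of $w$ along $\phi_n$ and $\phi$ differ by less than $\epsilon_n$ on $[\epsilon_n,\infty)$. Hence $\phi_n(a)\to\phi(a)$ for every $a>0$.

Returning to $(C,A)=(a,b)$ and to general $\alpha$, and applying Lemma \ref{regions}, we arrive at the last part of the classification.

\begin{theorem}[RG-2 Flow for LRS $\SL$ Geometries]\label{thmSL}
The flow on $\SL$ with $A=B$ has a trajectory $A=\phi(C)$, defined for all $C>0$ and with $\phi(C)\to2\alpha$ as $C\to0$, such that the following holds for every solution.
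\begin{enumerate}
\item If $A_0>\phi(C_0)$, it is immortal, with $A\to\infty$ and $C\to\overline C>0$.
\item If $A_0=\phi(C_0)$, it is immortal, with $(C,A)\to(0,2\alpha)$.
\item If $A_0<\phi(C_0)$, it becomes extinct.
\end{enumerate}
Moreover, $\phi$ is the pointwise limit of the trajectories $\phi_n$ which satisfy $dA/dC=0$ at $C=1/n$.
\end{theorem}

\end{document}
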